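# Exact limits on the order-disorder character of the Jahn-Teller transition in LaMnO₃

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recent simulations disagree on whether the Jahn-Teller transition of LaMnO₃ is of order-disorder type. We derive exact bounds in the corner-sharing lattice model of Kanamori and Millis, with classical nuclei and an arbitrary on-site electronic level scheme coupled linearly to the distortion. For coupled layers, we prove that staggered $Q_2$ order is present whenever the Jahn-Teller well is deeper than $c\,k_BT$, where the explicit constant $c$ depends only on harmonic force constants. In the disordered phase, the local barrier and the lifetime of a distortion obey bounds that are likewise independent of the Jahn-Teller coupling. A related bound holds for the cubic $E\otimes e$ model. We also show that a single-peaked distortion histogram rules out a local Jahn-Teller well. Finally, for a degenerate orbital doublet, the root-mean-square frequency of the anti-stretching phonon softens only exponentially little when the wells are deep. Strong softening is therefore evidence against the order-disorder limit.

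## I. INTRODUCTION

Structural phase transitions are usually classified between two limits. In the order-disorder limit, each unit occupies one of several wells much deeper than $k_BT_c$ and rarely leaves it. In the displacive limit, the wells are shallow and the local distortion disappears with the long-range order. The ratio of well depth to $k_BT_c$ and the shape of the local distribution locate a system between these limits [1].

LaMnO₃ (LMO) is the reference case among Jahn-Teller (JT) oxides. Below $T_{JT}\simeq750$ K, its MnO₆ octahedra carry a $Q_2$ distortion that alternates within each layer and repeats from layer to layer [2]. Local probes still detect unequal Mn–O bonds above $T_{JT}$ [3,4]. Building on Kanamori's work [5], Millis [6] studied a lattice model with orbital pseudospins of fixed length. He observed that the ratio of JT energy to intersite coupling is set by the force constants, and used mean-field estimates to classify the transition as order-disorder.

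Machine-learned force fields [7] have reopened the question. Celiberti *et al.* [8] supported the order-disorder assignment with site-site correlations and persistent local distortions. They also proposed the softening of the $A_g(1)$ phonon, seen in the velocity autocorrelation function (VACF), as its signature. Batnaran *et al.* [9] instead found a unimodal distribution and a lifetime of about 40 fs at 1000 K, which they attributed to anharmonic vibrations. Nagle-Cocco *et al.* [10] obtained displacive-like histograms in a Potts model with variable amplitude. These studies use specific energy surfaces and interpret their diagnostics qualitatively.

Here we relate the well depth, order parameter, histogram, lifetime and VACF by inequalities that hold for a whole class of energy surfaces. No fixed amplitude or mean-field approximation is assumed. One ingredient is the infrared bound of Fröhlich, Simon and Spencer [11], which has been used to prove order in double-well crystals [12]. Related reflection-positivity methods establish order in the classical 120° orbital model [13]. We combine the infrared bound with the concavity of the electronic energy in the distortion, which removes the electronic parameters from the bounds. The work is entirely analytical.

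## II. METHODOLOGY

We set $k_B=1$ and $\beta=1/T$. The Mn sites form a periodic cubic lattice with $N=L^3$ and $L$ even. Let $\ell_{i,\alpha\pm}$ be the change in length of the Mn–O bond leaving site $i$ along $\pm\alpha$. Each Mn–O chain has a free total length, so these coordinates are independent. With $d_\alpha=\ell_{\alpha+}+\ell_{\alpha-}$,

$$Q_2=\frac{d_x-d_y}{2},\qquad Q_3=\frac{2d_z-d_x-d_y}{2\sqrt3}.$$

The energy is

$$H=\frac K4\sum_i|\ell_i|^2+\frac{K_M}{2}\sum_{i,\alpha}(\ell_{i,\alpha+}+\ell_{i+\alpha,\alpha-})^2+\frac{K'}{4}\sum_i|\ell_i-\ell_{i+z}|^2+\sum_i\big[W(Q_i)-h\,s_iQ_{2,i}\big].\tag{1}$$

The first three terms form the harmonic *host*. The first two are the Mn–O and Mn–Mn springs of Ref. 6, where $K_1=K/2$ and $K_2=K_M>0$. The third favors the observed stacking. We consider two versions.

* **Layered model.** Only the four in-plane bonds are kept, $Q=Q_2$, and $s_i=(-1)^{i_x+i_y}$. The optional field $h$ represents the octahedral tilts, which permit a staggered $Q_2$ even above $T_{JT}$ [14].
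* **Cubic model.** All six bonds are kept, $Q=(Q_2,Q_3)$, $W$ depends only on $|Q|$, $K'=h=0$, and $s_i=(-1)^{i_x+i_y+i_z}$.

We assume only that the electronic energy $W$ is **even, smooth and concave, with bounded gradient**. Concavity is automatic for linear vibronic coupling, since

$$W(Q)=-T\ln\operatorname{Tr}e^{-(H_{\rm el}-Q\cdot V)/T}\tag{2}$$

and the lowest eigenvalue of $H_{\rm el}-Q\cdot V$ are both concave in $Q$. The on-site Hamiltonian $H_{\rm el}$ may contain crystal fields, interactions and unshared classical coordinates. Our explicit example is the *degenerate doublet* in the layered model, $W=-T\ln 2\cosh(gQ_2/T)$.

The host has two dimensionless parameters,

$$\eta=\frac{4K_M}{K+4K'+4K_M},\qquad \kappa=\frac{K'}{K}.$$

A rigid Mn framework corresponds to $\eta\to1$, and independent octahedra to $\eta,\kappa\to0$.

Wave vectors are measured from the ordering vector. We write $\varepsilon_\alpha=1-\cos k_\alpha$ and $\varepsilon_\parallel=\varepsilon_x+\varepsilon_y$, and denote zone averages by $\langle\cdot\rangle_k$. The host compliance of the staggered distortion is $G_0=2/K$. The compliance of a single octahedron is $\bar G$, with

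$$1\le G_0/\bar G\le2\sqrt{1+4\kappa}\tag{3}$$

as $L\to\infty$ (Sec. S1). The depth of the cooperative well and the order parameter are

$$E_0=\max_Q\Big[W(0)-W(Q)-\frac{|Q|^2}{2G_0}\Big],\qquad m^2=\Big\langle\Big|\frac1N\sum_is_iQ_i\Big|^2\Big\rangle .$$

Thermodynamic statements refer to $L\to\infty$, along any sequence on which the averages converge.

The dynamics is Newtonian with canonical initial conditions, and the chain lengths are held at their sampled values. The oxygen mass is $M_O$, and $\omega_b=\sqrt{K/M_O}$ is the bare anti-stretching frequency.

## III. RESULTS AND DISCUSSION

Our first result limits how deep the wells can be without producing order. It is proved in Secs. S1–S3.

**Theorem 1.** *(a) In the layered model with $\kappa>0$, set $r=\kappa/\eta$ and*

$$\bar x=\Big\langle\frac{4+8\kappa\varepsilon_z}{\eta\varepsilon_\parallel+8\kappa\varepsilon_z}\Big\rangle_k\le\frac{2}{\pi\eta}\operatorname{arccosh}\Big(1+\frac2r\Big)+\frac{4r}{\pi}\ln\Big(1+\frac2r\Big).\tag{4}$$

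*For every admissible $W$ and all $h$ and $T$,*

$$\boxed{m^2\ge2G_0\,(E_0-cT),\qquad c=\tfrac12(\bar x-1+\ln\bar x),}\tag{5}$$

$$\langle Q_2^2\rangle\le m^2+TG_0(\bar x-1).\tag{6}$$

*(b) In the cubic model, suppose that no linear combination of bond lengths has a mean square exceeding $\chi$ times its value in the bare host, where $\chi\ge1/\eta$ is independent of $L$. With $\bar x=\frac{3}{\pi\eta}(1+\ln8\eta\chi)$,*

$$E_0\le(\bar x-1+\ln\bar x)\,T,\qquad\langle Q_2^2\rangle\le T\bar G+TG_0(\bar x-1).\tag{7}$$

In the layered model, a phase with $m=0$ thus has $E_0\le cT$, whether the transition is continuous or first order. No choice of electronic structure or coupling strength can raise $E_0/T_{JT}$ above $c$. The order-disorder limit requires $\eta\to0$, or an interlayer coupling that is exponentially small in the desired ratio. In the cubic model at fixed $\eta$, it requires exponentially large fluctuations $\chi$.

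Theorem 1 also establishes the transition itself. Suppose $W$ has the form (2) with $\|V\|\le g$, so that $|W''|\le g^2/T$. For $T>g^2G_0$, the Hessian of $H$ is at least $1-g^2G_0/T$ times the host Hessian. The Brascamp-Lieb inequality [15] bounds the covariance by $T$ times the inverse of this lower bound, so $m=0$ at $h=0$.

For the doublet, $E_0\ge E_{JT}-T\ln2$ with $E_{JT}=g^2/K$. Order is therefore present for $T<E_{JT}/(c+\ln2)$ and absent for $T>2E_{JT}$. As $T\to0$, Eq. (5) gives the exact amplitude $m=gG_0$.

The bound diverges logarithmically as $\kappa\to0$, but at $\kappa=0$ the doublet can be solved exactly. The usual elimination of harmonic coordinates [16] turns each layer into a square Ising model (Sec. S5), with

$$\frac{E_{JT}}{T_{JT}}=\frac{2\ln(1+\sqrt2)}{\eta}\simeq\frac{1.76}{\eta}.\tag{8}$$

This ratio grows as $1/\eta$, as the general bound does at fixed $r$.

We turn to the histogram $P$ of local distortions, collected over both sublattices. Its natural reference is a single JT ion in the otherwise harmonic host,

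$$P_1(Q)\propto e^{-\beta F_1(Q)},\qquad F_1(Q)=W(Q)+\frac{|Q|^2}{2\bar G}.$$

Let $F_b=T\ln[\max P/P(0)]$ be the barrier of the $Q_2$ histogram. Let $\tau$ be the mean time between sign reversals of $Q_2$ on one octahedron. Its value in the bare host is $\tau_0=\pi\sqrt{M_O\bar G}$. The following result is proved in Sec. S4.

**Theorem 2.** *In both models, at every $T$:*

*(a) The ratio $P(Q)/P_1(Q)$ is even and log-convex. In particular, if $P$ is maximal at $Q=0$, then $Q=0$ is a global minimum of $F_1$.*

*(b) With $v=\langle Q_2^2\rangle/(T\bar G)$,*

$$\frac{F_b}{T}\le\frac{v-1}{2},\qquad1\le\frac{\tau}{\tau_0}\le2e^{(v-1)/2}.\tag{9}$$

Inserting Eq. (6) or (7) into Eq. (9) bounds the barrier and lifetime without reference to $W$. Table I gives examples.

**TABLE I.** Upper bounds in the layered model wherever $m=0$, valid for every admissible $W$. They follow from Eqs. (3)–(6) and (9). For $r=1/8$ we use Watson's integral $\langle(\varepsilon_\parallel+\varepsilon_z)^{-1}\rangle_k=0.50546\ldots$ [17], which gives $\bar x=2.0218\ldots/\eta+1/3$.

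| $\eta$ | $\kappa$ | $\bar x$ | $E_0/T$ | $F_b/T$ | $\tau/\tau_0$ |
|---|---|---|---|---|---|
| 1 | 1/8 | 2.36 | 1.11 | 1.16 | 6.4 |
| 1 | 0.01 | 3.89 | 2.13 | 2.45 | 24 |
| 2/3 | 1/12 | 3.37 | 1.80 | 2.24 | 19 |
| 1/3 | 1/24 | 6.40 | 3.63 | 5.34 | 420 |

For comparison, the exact solution at $\kappa=0$ gives $\tau/\tau_0\simeq7.4$ at $T_{JT}$ for $\eta=1$, and $15$ for $\eta=2/3$.

Concavity of $W$ can only lower a phonon frequency, so $\omega_b$ is at least the zero-temperature $A_g(1)$ frequency. Using the value 444 cm⁻¹ calculated in Ref. 8 gives $\tau_0\le\sqrt2\pi/\omega_b\lesssim53$ fs. The lifetime reported in Ref. 9 is of this order, although it is not defined there by zero crossings.

Theorem 2(a) needs no knowledge of $\eta$ or $\kappa$. The distributions reported at 800 K [8] and 1000 K [9] have a single peak at the origin. Within either model, this means that a single octahedron gains no free energy by distorting at those temperatures.

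A persistent distortion amplitude does not contradict this conclusion. For the doublet, $P_1$ is a sum of two Gaussians of variance $T\bar G$ centered at $\pm g\bar G$. Since $P/P_1$ increases with $|Q_2|$, we obtain

$$\langle Q_2^2\rangle\ge T\bar G+(g\bar G)^2,\qquad\tau\ge\tau_0e^{E_1/T},\tag{10}$$

where $E_1=g^2\bar G/2$ is the single-ion JT energy. The excess mean-square amplitude survives at all temperatures, including $T>2E_1$, where $F_1$ has only one minimum.

First-neighbor correlations are not decisive either. At $\kappa=0$, the bare host already has $C_x(1)/C(0)=-\eta/[4(2-\eta)]$ for the in-plane $Q_2$ correlations, because neighboring octahedra share an oxygen.

Finally, we consider the VACF of $\sum_is_i\dot Q_{2,i}$, which is the $A_g(1)$ projection used in Ref. 8. Let $\bar\omega^2$ be the second moment of its normalized spectrum, and define the softening $\Omega=1-\bar\omega^2/\omega_b^2$.

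**Theorem 3.** *In the layered model, $\Omega=G_0\langle|W''(Q_2)|\rangle$. For the doublet, at all $\eta$, $\kappa$, $h$ and $T$,*

$$0<\Omega\le2\,\frac{G_0}{\bar G}\,\frac{E_1}{T}\,e^{-E_1/T}.\tag{11}$$

*Proof.* Let $a$ be the normalized oxygen coordinate of the mode. Increasing $a$ changes each $s_iQ_{2,i}$ at the rate $\sqrt{2/N}$ and leaves the $K_M$ and $K'$ terms unchanged. Integration by parts in the Gibbs measure gives

$$\bar\omega^2=\frac{\langle\ddot a^2\rangle}{\langle\dot a^2\rangle}=\frac{\langle(\partial_aH)^2\rangle}{M_OT}=\frac{\langle\partial_a^2H\rangle}{M_O}=\frac{K+2\langle W''\rangle}{M_O}.$$

This proves the identity. For the doublet, $|W''|=(g^2/T)\operatorname{sech}^2(gQ_2/T)$ decreases with $|Q_2|$. By Theorem 2(a), its average over $P$ is at most its average over $P_1$. With $x$ a standard normal variable and $\lambda^2=2E_1/T$, the latter is

$$\frac{g^2}{T}\,\frac{\mathbb E\operatorname{sech}\lambda x}{\mathbb E\cosh\lambda x}\le\frac{g^2}{T}e^{-\lambda^2/2}.\qquad\square$$

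For the doublet, softening thus measures how often the octahedra visit the top of the barrier. At the exact transition (8), $E_1/T_{JT}\simeq0.88(2-\eta)/\eta$. The softening at $T_{JT}$ therefore *vanishes* exponentially in the order-disorder limit $\eta\to0$. Conversely, for $\kappa\le1/8$, a 10% reduction of $\bar\omega$ below $\omega_b$ requires $E_1<5T$.

This reverses the interpretation proposed in Ref. 8. Nor does hardening on heating single out displacive systems, since $\Omega\le g^2G_0/T$ tends to zero for every $W$ of the form (2) with $\|V\|\le g$. These statements concern the second moment of the spectrum, which can differ from a fitted peak position but can be computed from the same VACF.

## IV. CONCLUSION

In the corner-sharing lattice with linear vibronic coupling, the harmonic host limits how far a JT transition can approach the order-disorder limit. We have proved staggered $Q_2$ order below an explicit temperature and bounded the well depth, barrier and lifetime in the disordered phase, uniformly in the electronic parameters. Within this framework, the single-peaked histograms and strong softening reported for LMO point away from deep local wells.

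The theorems concern Eq. (1), and their application to the material or to a particular force field depends on that model. It omits nuclear quantum effects, intersite electronic exchange and lattice anharmonicity beyond $W$. The layered version neglects the sharing of $Q_3$. The cubic version neglects warping, and we do not prove long-range order for it.

We have also not determined $\eta$ and $\kappa$ for LMO. The range $0.1\le K_2/K_1\le1$ considered by Millis corresponds to $1/6\le\eta\le2/3$ at $\kappa=0$, and Theorem 1 is weak at the lower end. Theorems 2 and 3 provide tests that can be applied to existing trajectories.

## SUPPLEMENTARY MATERIAL

### S1. Host compliance and infrared bound

Set $\xi_i=s_i\ell_i$, with an additional minus sign on the $y$ bonds in the layered model. Then $q_i=s_iQ_i=B\xi_i$, where

$$B\xi=\sum_\alpha b_\alpha(\xi_{\alpha+}+\xi_{\alpha-}),\qquad BB^{\mathsf T}=1.$$

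In the layered model $b_x=b_y=1/2$. In the cubic model $b_\alpha=e_\alpha/\sqrt3$, with planar unit vectors $e_\alpha$ at 120°. Because $W$ is even, $W(Q_i)=W(q_i)$. The Mn–Mn springs become $\frac12K_M(\xi_{i,\alpha+}-\xi_{i+\alpha,\alpha-})^2$.

Write the host energy as $\frac12\xi\cdot A\xi$, and let $D=1+2\kappa\varepsilon_z$. The combinations $(\xi_{i,\alpha+}\pm\xi_{i+\alpha,\alpha-})/\sqrt2$ have stiffnesses $KD/2$ and $KD/2+2K_M$. The compliance of $\xi_{\alpha+}+\xi_{\alpha-}$ is consequently

$$\frac{4}{KD}\Big(1-\frac{\eta_z\varepsilon_\alpha}{2}\Big),\qquad\eta_z=\frac{4K_M}{KD+4K_M}\in[\eta,1].$$

For $G(k)=BA(k)^{-1}B^{\mathsf T}$, this gives

$$\frac{G}{G_0}=\frac{1-\eta_z\varepsilon_\parallel/4}{D}\quad\text{(layered)},\qquad\frac{G}{G_0}=1-\frac\eta3\Lambda\quad\text{(cubic)},\tag{S1}$$

where $\Lambda=\sum_\alpha\varepsilon_\alpha e_\alpha e_\alpha^{\mathsf T}$. The local compliance is $\bar G=\langle G\rangle_k$, a multiple of the identity in the cubic model. Equation (3) follows from $\langle1/D\rangle_k=(1+4\kappa)^{-1/2}$.

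We now adapt Gaussian domination [11] to the bond variables. Let $\xi_i^\perp=(1-B^{\mathsf T}B)\xi_i$ and $A_1=A-B^{\mathsf T}B/G_0$. Then

$$H=\tfrac12\xi\cdot A_1\xi+\sum_iU(q_i),\qquad U(q)=W(q)-hq+\frac{|q|^2}{2G_0}.$$

The first term consists of $\frac K4\sum_i|\xi_i^\perp|^2$ and the intersite springs. Define

$$Z(w)=\int d\xi\,\exp\Big\{-\beta\Big[\tfrac12(\xi+w)\cdot A_1(\xi+w)+\sum_iU(B\xi_i)\Big]\Big\}.$$

Substituting $\zeta_i=\xi_i+w_i^\perp$ restores the original on-site weights. Its only other effect is to add a constant offset to the extension of each intersite spring. We claim that arbitrary offsets cannot increase the partition function.

Cut the lattice into $L$ slabs perpendicular to one axis. The springs between consecutive slabs give an operator $CR_\nu$. Here $C$ is a Gaussian convolution, hence positive, and $R_\nu$ is a unitary translation that carries the offsets and commutes with $C$.

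Let $\mathcal T_\nu$ be the weight of slab $\nu$, viewed as a kernel between the variables coupled to its two neighbors. For the interlayer springs it is a multiplication operator. Hölder's inequality for Schatten norms gives

$$\operatorname{Tr}\prod_\nu\big(C^{1/2}\mathcal T_\nu C^{1/2}R_\nu\big)\le\prod_\nu\Big[\operatorname{Tr}\big(\mathcal T_\nu C\mathcal T_\nu^{\mathsf T}C\big)^{L/2}\Big]^{1/L}.$$

The on-site weight is invariant under exchanging $\alpha+$ with $\alpha-$. Each trace on the right is therefore a partition function of the same family, built from one slab and its mirror image. It has no offsets along the chosen axis, and it has none along any axis that was already free of them. Applying the argument to the three axes in turn gives $Z(w)\le Z(0)$.

Expanding this inequality to second order in $w$ yields $\langle(\xi\cdot A_1w)^2\rangle\le T\,w\cdot A_1w$. Let $\Sigma=\langle\xi\xi^{\mathsf T}\rangle$ and $X=\beta A^{1/2}\Sigma A^{1/2}$. Wherever $A_1(k)$ is invertible,

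$$\Sigma(k)\le TA_1(k)^{-1},\qquad X(k)\le\big(1-A^{-1/2}B^{\mathsf T}BA^{-1/2}/G_0\big)^{-1}.\tag{S2}$$

The last matrix has eigenvalues $x_j^*=(1-G_j/G_0)^{-1}$, one for each eigenvalue $G_j$ of $G(k)$. Its remaining eigenvalues equal 1.

### S2. Proof of Theorem 1

Let $\Phi(\xi)=\beta\sum_i[W(0)-W(q_i)+hq_i]$. This function is convex and vanishes at $\xi=0$. Write $\mathcal Z=\mathbb E_0e^\Phi$, where $\mathbb E_0$ is the Gaussian host average.

**Lower bound on $\mathcal Z$.** Shift $\xi$ by $w$ and apply Jensen's inequality, first to the exponential and then to $\Phi$:

$$\ln\mathcal Z\ge\Phi(w)-\tfrac\beta2w\cdot Aw.$$

Take $w_i=B^{\mathsf T}q$ at every site, where $q$ attains the maximum defining $E_0$ and $hq\ge0$. This gives

$$\ln\mathcal Z\ge\beta NE_0.\tag{S3}$$

**Upper bound on $\mathcal Z$.** We have $\ln\mathcal Z=\langle\Phi\rangle-\mathcal D$, where $\mathcal D$ is the relative entropy of the Gibbs measure with respect to the host. Let $x$ run over all eigenvalues of $X$. Convexity and integration by parts give

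$$\langle\Phi\rangle\le\langle\xi\cdot\nabla\Phi\rangle=\sum(x-1).$$

A centered Gaussian maximizes the entropy at fixed second moments, so $\mathcal D\ge\frac12\sum(x-1-\ln x)$. Hence

$$\ln\mathcal Z\le\tfrac12\sum f(x),\qquad f(x)=x-1+\ln x.\tag{S4}$$

The function $f$ is increasing and concave, with $f(1)=0$.

**Layered model.** For $k\ne0$, Eqs. (S1) and (S2) show that at most one eigenvalue exceeds 1. It is bounded by

$$x^*\le\frac{4+8\kappa\varepsilon_z}{\eta\varepsilon_\parallel+8\kappa\varepsilon_z}.$$

The singularity at $k=0$ is integrable for $\kappa>0$, so the sums over $k\neq0$ converge to zone averages.

At $k=0$, one eigenvalue is $\beta Nm^2/G_0$. The other three equal 1, because those coordinates are harmonic and decoupled. Divide Eqs. (S3) and (S4) by $N$, apply Jensen's inequality to $f$, and let $L\to\infty$. The result is

$$\beta E_0\le\frac{\beta m^2}{2G_0}+\frac{f(\bar x)}{2},$$

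which is Eq. (5). For $k\ne0$, Eq. (S2) also gives

$$\langle|q(k)|^2\rangle\le TBA_1^{-1}B^{\mathsf T}=TG_0(x^*-1).$$

Summing over $k$ proves Eq. (6).

**Cubic model.** The hypothesis reads $X\le\chi$. Apart from $O(L)$ wave vectors, which contribute nothing in the limit, at most two eigenvalues exceed 1. They are bounded by $\hat x_j=\min(x_j^*,\chi)$.

Since $\det\Lambda=\frac34\sum_{\alpha<\gamma}\varepsilon_\alpha\varepsilon_\gamma$ and $\operatorname{tr}\Lambda=\sum_\alpha\varepsilon_\alpha$,

$$x_1^*+x_2^*=\frac3\eta\operatorname{tr}\Lambda^{-1}\le\frac4\eta\sum_{\alpha<\gamma}\frac1{\varepsilon_\alpha+\varepsilon_\gamma}.$$

Using also $\hat x_1+\hat x_2\le2\chi$, and then Eq. (S5) below, we find

$$\tfrac12\langle\hat x_1+\hat x_2\rangle_k\le\frac6\eta\Big\langle\min\Big(\frac{\eta\chi}{2},\frac1{\varepsilon_\parallel}\Big)\Big\rangle_k\le\bar x.$$

Equations (S3) and (S4) now give $\beta E_0\le f(\bar x)$.

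Finally, $Y=A^{-1/2}B^{\mathsf T}BA^{-1/2}$ satisfies $0\le Y\le G_0$. Therefore

$$\beta\langle|q(k)|^2\rangle=\operatorname{tr}YX\le\operatorname{tr}G+G_0(\hat x_1+\hat x_2-2).$$

Averaging over $k$ and using the cubic symmetry $\langle Q_2^2\rangle=\frac12\langle|Q|^2\rangle$ completes Eq. (7). $\square$

### S3. Lattice integrals

We use two standard properties of the square lattice. The density $\varrho$ of $\varepsilon_\parallel$ on $[0,4]$ is $\pi^{-2}$ times the complete elliptic integral of the first kind with modulus $\frac12\sqrt{\varepsilon(4-\varepsilon)}$, so $\varrho\ge1/2\pi$. Also,

$$I(y)=\Big\langle\frac1{\varepsilon_\parallel+y}\Big\rangle_k=\frac1{2\pi}\ln\frac{16}{y}+o(1)\qquad(y\to0).$$

Let $\Delta\varrho$ be $\varrho$ minus the constant density $1/2\pi$ on $[0,16]$. The asymptotic form of $I$ implies $\int\Delta\varrho\,d\varepsilon/\varepsilon=0$. Moreover, $\Delta\varrho$ is nonnegative below $\varepsilon=4$ and nonpositive above it. Hence $\int u\,\Delta\varrho\,d\varepsilon/\varepsilon\le0$ for every bounded nondecreasing function $u(\varepsilon)$.

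The choices $u=\varepsilon/(\varepsilon+y)$ and $u=\min(y\varepsilon,1)$ give

$$I(y)\le\frac1{2\pi}\ln\Big(1+\frac{16}y\Big),\qquad\big\langle\min(y,1/\varepsilon_\parallel)\big\rangle_k\le\frac{1+\ln16y}{2\pi},\tag{S5}$$

the second for $y\ge1/16$.

In the layered model, $\bar x=\langle(4/\eta+y)I(y)\rangle_{k_z}$ with $y=8r\varepsilon_z$. For the first term, use

$$\Big\langle\ln\Big(1+\frac{2}{r\varepsilon_z}\Big)\Big\rangle_{k_z}=\operatorname{arccosh}\Big(1+\frac2r\Big).$$

For the second, use the concavity of $y\ln(1+16/y)$ and $\langle y\rangle_{k_z}=8r$. This proves Eq. (4).

### S4. Proof of Theorem 2

**(a)** In the Gaussian host, the distortion $q_0$ at one site has variance $T\bar G$ per component. All other distortions can be written as $q_j=q_j'+c_jq_0$, with $q'$ independent of $q_0$ and constant coefficients $c_j$. The density of $q_0$ is thus proportional to

$$P_1(q_0)\,e^{\beta hq_0}\,\mathbb E'\exp\Big\{\beta\sum_{j\ne0}\big[hq_j-W(q_j)\big]\Big\}.$$

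For fixed $q'$, the exponent is convex in $q_0$. By Hölder's inequality, sums and averages of log-convex functions are log-convex. Averaging over the two sublattices makes $P/P_1$ even and log-convex, and hence nondecreasing along rays. In particular, $P(Q)/P(0)\ge P_1(Q)/P_1(0)$, which proves (a).

**(b)** Apply the same conditioning to $Q_2$ alone. The variable $x=Q_2/\sqrt{T\bar G}$ then has density

$$p(x)=\frac{e^{-x^2/2+\psi(x)}}{\sqrt{2\pi}\,z},$$

where $\psi$ is even and convex, $\psi(0)=0$, and $z\ge1$ normalizes $p$.

The equilibrium rate of zero crossings is $P(0)\langle|\dot Q_2|\rangle$ [18], where $P$ now denotes the $Q_2$ histogram. The Maxwell distribution gives $\langle|\dot Q_2|\rangle=\sqrt{2T/\pi M_O}$. It follows that $\tau/\tau_0=z$. For the doublet, $e^{\psi(x)}\ge\cosh\lambda x$ with $\lambda^2=2E_1/T$, which gives the lifetime bound in Eq. (10).

We compare $p$ with the density $p_a$ obtained from $\psi=a|x|$. Its normalization is

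$$z_a=2e^{a^2/2}\mathcal N(a),$$

where $\mathcal N$ is the standard normal distribution function. Since $z_a$ increases from 1 to infinity, we can choose $a\ge0$ with $z_a=z$.

On $x\ge0$, the function $\ln(p/p_a)=\psi(x)-ax$ is convex and vanishes at zero. Therefore $p-p_a$ changes sign at most once there, from negative to positive. Both densities are normalized, so

$$v\ge\langle x^2\rangle_a=1+a\langle|x|\rangle_a\ge1+a^2.$$

This gives $z\le2e^{a^2/2}\le2e^{(v-1)/2}$.

For the barrier, put $b=F_b/T$ and let $x_*\ge0$ maximize $p$. Then $\psi'(x_*)=x_*$, and the tangent inequality for $\psi$ gives

$$\psi(x)-\tfrac12x^2\ge b-\tfrac12(x-x_*)^2.$$

Setting $x=0$ shows that $x_*\ge\sqrt{2b}$. Integrating over $x\ge0$ and using evenness gives $z\ge2e^b\mathcal N(x_*)\ge z_{\sqrt{2b}}$. Thus $2b\le a^2\le v-1$. $\square$

The densities $p_a$ show that both upper bounds in Eq. (9) are asymptotically sharp, within this class of densities, for large $v$.

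### S5. Exactly solvable limit

Take the doublet with $\kappa=h=0$, and write $2\cosh(\beta gq_i)=\sum_{t_i=\pm1}e^{\beta gt_iq_i}$. By Eq. (S1), the real-space compliance is $\bar G=(2-\eta)/K$ on site and $G_1=\eta/4K$ between in-plane neighbors. It vanishes otherwise.

Integrating out the lattice leaves independent Ising layers with $J=g^2G_1$. Onsager's condition $e^{-2\beta J}=\rho=\sqrt2-1$ [19] gives Eq. (8).

Let $n$ be the sum of the four neighbors of $t_0$. Given the spins, $q_0$ is Gaussian with mean $g(\bar Gt_0+G_1n)$ and variance $T\bar G$. Evaluate its density at zero and sum over $t_0$ at fixed $n$. With $\theta=\eta/(2-\eta)$,

$$\frac{\tau_0}{\tau}=e^{-2\beta J/\theta}\Big\langle\frac{e^{-\beta J\theta n^2/8}}{\cosh\beta Jn}\Big\rangle .$$

At criticality, the spin correlations at separations $(1,0)$, $(1,1)$ and $(2,0)$ are $1/\sqrt2$, $2/\pi$ and $1-4/\pi^2$ [19]. Hence

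$$\langle n\tanh\beta Jn\rangle=\langle t_0n\rangle=2\sqrt2,\qquad\langle n^2\rangle=8+\frac{16}{\pi}-\frac{16}{\pi^2}.$$

These relations fix the probabilities of $|n|=4,2,0$:

$$p_4=\frac{3(\pi-1)}{\pi^2},\qquad p_2=2-\frac83p_4,\qquad p_0=\frac53p_4-1.$$

The reversal time at the transition is therefore given by

$$\frac{\tau_0}{\tau}=\rho^{1/\theta}\Big(p_0+\frac{p_2\,\rho^{\theta/4}}{\sqrt2}+\frac{p_4\,\rho^{\theta}}{3}\Big),$$

which yields the values quoted in Sec. III.
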